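\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
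\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Finite Base Loci in $\PP^2$ and $\PP^3$ and Koszul Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I=\langle f_1,\dots,f_r\rangle$ define a zero-dimensional scheme
$Z\subseteq\PP^n$. For three forms in the plane, Cox and Schenck proved
that all syzygies vanishing on $Z$ are Koszul iff $Z$ is a local
complete intersection. We determine when this happens for any number
of forms in $\PP^2$ and $\PP^3$, and for at most $n+2$ forms in
$\PP^n$, over any field. In these cases, more than $n+1$ forms can have
the property only if $I$ is saturated. In $\PP^3$ the local condition
is that $Z$ be Gorenstein, and the proof uses a three-dimensional
analog of Herzog's characterization of complete intersections. An
example with $n+3$ quadrics shows that saturation is no longer forced
for any $n\ge4$.
\end{abstract}

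\maketitle

\section{Introduction}

Let $k$ be a field and $R=k[x_0,\dots,x_n]$, where $n\ge2$, with
irrelevant ideal $\m$. Fix forms $f_1,\dots,f_r$ of positive degrees
$d_1,\dots,d_r$ such that $I=\langle f_1,\dots,f_r\rangle$ has
codimension $n$. The \emph{base locus} $Z={\bf V}(I)\subseteq\PP^n$ is
then a nonempty finite scheme, and we write $\cI_p\subseteq\cO_p$ for
its ideal at $p\in Z$. Put $F=\bigoplus_jR(-d_j)$. The syzygy module
$S$ is defined by
\[
0\longrightarrow S\longrightarrow F\longrightarrow I\longrightarrow0 .
\]

\begin{definition}
The module $K\subseteq S$ of \emph{Koszul syzygies} is the image of the
Koszul differential $\wedge^2F\to F$. The module of syzygies
\emph{vanishing on $Z$} is $V=S\cap I^{sat}F$.
\end{definition}

We always have $K\subseteq V$. The question of when $K=V$ arose in
Cox's work on implicitization \cite{c}. Cox and Schenck
\cite[Thm.\ 1.7]{cs} answered it for $n=2$ and $r=3$: equality holds
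exactly when $Z$ is a local complete intersection (lci). Hoffman and
Wang \cite{hw} studied the analogous question on $\PP^1\times\PP^1$.
Bus\'e and Jouanolou \cite[\S4.3]{bj} proved that $K=V$ for $n+1$ forms
on $\PP^n$ with finite lci base locus, and they pointed out the role of
the following notion from \cite{sv}.

\begin{definition}
For an ideal $J$, let $\delta(J)=\ker(\Sym_2J\to J^2)$. We call $J$
\emph{syzygetic} if $\delta(J)=0$.
\end{definition}

With more than $n+1$ forms, being lci is neither sufficient nor
necessary.

\begin{example}\label{ex1}
\begin{enumerate}
\item Four general cubics through five general points of $\PP^2$ have
lci base locus, but $K\ne V$ \cite[\S4]{cs}.
\item The six quadrics through four general points of $\PP^3$ generate
a saturated ideal with lci base locus, and again $K\ne V$.
\item The quadrics $xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2$ in $k[x,y,z,w]$
have a base locus which is not lci, and yet $K=V$.
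\end{enumerate}
The last two assertions are checked in Section \ref{secsat}.
\end{example}

Our main result accounts for all of these examples. When $I$ is
saturated, $R/I$ is Cohen-Macaulay, and $\omega$ will denote its
canonical module.

\begin{theorem}\label{main}
Let $I=\langle f_1,\dots,f_r\rangle\subseteq R$ have codimension $n$.
\begin{enumerate}
\item If $n=2$, then $K=V$ if and only if $Z$ is lci and either $r\le3$
or $I$ is saturated.
\item If $n=3$, then $K=V$ if and only if one of the following holds:
\begin{enumerate}
\item $r\le4$ and $Z$ is lci;
\item $I$ is saturated, $Z$ is locally Gorenstein, and $\Sym_2\omega$
is Cohen-Macaulay.
\end{enumerate}
\item Let $n$ be arbitrary. If $r\le n+1$, then $K=V$ if and only if
$Z$ is lci. If $r=n+2$, then $K=V$ if and only if $I$ is saturated and
every $\cI_p$ is syzygetic.
\end{enumerate}
\end{theorem}

The saturated case of (1) follows from \cite[Thm.\ 3.1]{cs}, and for
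$r\le n+1$ part (3) only adds a short converse to the result of
\cite{bj}. The main point is what happens when $r\ge n+2$. If $n\le3$
or $r=n+2$, the theorem says that $K=V$ forces $I$ to be saturated.
Both bounds are sharp.

\begin{theorem}\label{sharp}
For every $n\ge4$ and every field $k$, there are $n+3$ quadrics on
$\PP^n$ with reduced finite base locus such that $K=V$ and $I$ is not
saturated.
\end{theorem}

The next section deduces Theorem \ref{main} from a local theorem and
from a proposition on saturated ideals. These are proved in Sections
\ref{seclocal} and \ref{secsat}. Theorem \ref{sharp} is proved in
Section \ref{secfinal}.

\section{Proof of the Main Theorem}

All of the conditions above are insensitive to field extension, so from
now on $k$ is algebraically closed. Let $H_i$ be the Koszul homology of
$f_1,\dots,f_r$, so that $H_0=R/I$ and $H_1=S/K$. For any ideal
$J=\langle g_1,\dots,g_r\rangle$ of a Noetherian ring $Q$, there is an
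exact sequence \cite{sv}
\begin{equation}\label{svseq}
0\longrightarrow\delta(J)\longrightarrow H_1(g;Q)\longrightarrow
(Q/J)^r\longrightarrow J/J^2\longrightarrow0 .
\end{equation}
This separates our question into a global part and a local part.

\begin{lemma}\label{split}
$K=V$ if and only if $H^0_\m(H_1)=0$ and $\cI_p$ is syzygetic for all
$p\in Z$.
\end{lemma}

\begin{proof}
The module $V/K$ is the kernel of $H_1\to F/I^{sat}F$. The target has
no $\m$-torsion, so $H^0_\m(V/K)=H^0_\m(H_1)$. By \eqref{svseq}, the
sheaf associated to $V/K$ has stalk $\delta(\cI_p)$ at $p\in Z$, and it
is zero outside $Z$.
\end{proof}

Now let $Q$ be a regular local ring of dimension $n$, let
$J=\langle g_1,\dots,g_r\rangle$ be a proper ideal of finite colength,
and put $A=Q/J$. Writing $\ell$ for length, define
\[
\kappa(J)=\ell(H_1(g;Q))-(r-n)\,\ell(A),\qquad
\epsilon(J)=\ell(J/J^2)-n\,\ell(A).
\]
Then \eqref{svseq} gives
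\begin{equation}\label{sum}
\ell(\delta(J))=\kappa(J)+\epsilon(J).
\end{equation}
In particular, $\kappa(J)$ does not depend on the generators. Neither
number changes under completion. The proof of the second part of the
next lemma is in the spirit of Kunz \cite{ku}.

\begin{lemma}\label{few}
If $r\le n+2$, then $\kappa(J)=0$. If $r\le n+1$, then $J$ is syzygetic
if and only if it is a complete intersection.
\end{lemma}

\begin{proof}
Both statements are clear for $r=n$. For $r>n$, the Koszul complex has
Euler characteristic zero, and its top nonvanishing homology is
$H_{r-n}(g;Q)\cong\Ext^n_Q(A,Q)$. This is the injective hull of the
residue field of $A$, of length $\ell(A)$. Hence $H_1(g;Q)$ has length
$\ell(A)$ when $r=n+1$ and $2\ell(A)$ when $r=n+2$.

Complete intersections are syzygetic. Conversely, suppose $r=n+1$ and
$\delta(J)=0$. Then the injective $A$-module $H_1(g;Q)$ splits off
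$A^{n+1}$ in \eqref{svseq}. Thus $J/J^2$ is free of length $n\ell(A)$,
and $J$ has $n$ generators.
\end{proof}

Returning to $I$, choose a linear form $t$ which vanishes at no point
of $Z$. Let $\bar I$ be the image of $I$ in $R/tR$, localized at the
irrelevant ideal, and put
\[
\tau_i=\dim_k(0:_{H_i}t).
\]
Each $H_i$ is a finitely generated graded $k[t]$-module, and $\tau_i=0$
if and only if $H^0_\m(H_i)=0$. Thus $\tau_0=0$ means that $I$ is
saturated.

\begin{lemma}\label{formula}
$\displaystyle\tau_1=(r-n-1)\,\tau_0+\kappa(\bar I)-\sum_{p\in Z}\kappa(\cI_p)$.
\end{lemma}

\begin{proof}
Let $h_i$ be the rank of $H_i$ over $k[t]$. Setting $t=1$ shows that
$h_i=\sum_p\ell(H_i(f;\cO_p))$, so
$\sum_p\kappa(\cI_p)=h_1-(r-n)h_0$. We also have
$\dim_kH_i/tH_i=h_i+\tau_i$. The exact sequences
\[
0\longrightarrow H_i/tH_i\longrightarrow H_i(f;R/tR)\longrightarrow
(0:_{H_{i-1}}t)\longrightarrow0
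\]
therefore give $\kappa(\bar I)=(h_1+\tau_1+\tau_0)-(r-n)(h_0+\tau_0)$.
Now subtract.
\end{proof}

The proof in \cite{cs} rests on the following theorem of Herzog
\cite{h}.

\begin{theorem}\label{herzog}
If $J\subseteq k[[x,y]]$ is a proper ideal of finite colength, then
$\epsilon(J)\ge0$, with equality exactly when $J$ is a complete
intersection.
\end{theorem}

We need a version in three variables, which controls $\kappa$ as well.

\begin{theorem}\label{local}
Let $Q$ be a power series ring in two or three variables over $k$, and
let $J$ be a proper ideal of finite colength. Then $\kappa(J)\ge0$ and
$\epsilon(J)\ge0$. Moreover,
\[
Q/J\text{ is Gorenstein}\iff J\text{ is syzygetic}\iff\epsilon(J)=0 .
\]
\end{theorem}

Recall that in codimension two, Gorenstein ideals of a regular local
ring are complete intersections (Serre; see \cite[Cor.\ 21.20]{e}). The
last ingredient concerns saturated ideals.

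\begin{proposition}\label{satprop}
Let $I$ be saturated. If $n=2$, then $H^0_\m(H_1)=0$. If $n=3$, then
$H^0_\m(H_1)=0$ if and only if $\Sym_2\omega$ is Cohen-Macaulay.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
First let $r\le n+2$. Lemmas \ref{few} and \ref{formula} give
$\tau_1=(r-n-1)\tau_0$. Hence $\tau_1=0$ if $r=n+1$, and
$\tau_1=\tau_0$ if $r=n+2$. If $r=n$, then $H_1=0$. Part (3) now
follows from Lemmas \ref{split} and \ref{few}.

Next let $n\le3$. By (3), we need only consider the case $r\ge n+2$.
Suppose that $K=V$. By Lemma \ref{split}, $\tau_1=0$ and each $\cI_p$
is syzygetic. Theorem \ref{local} and \eqref{sum} show that $Z$ is
locally Gorenstein and that $\kappa(\cI_p)=0$ for all $p$. Lemma
\ref{formula} becomes
\[
0=(r-n-1)\,\tau_0+\kappa(\bar I).
\]
Since $\kappa(\bar I)\ge0$ by Theorem \ref{local}, we get $\tau_0=0$.
Thus $I$ is saturated, and for $n=3$ Proposition \ref{satprop} shows
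that $\Sym_2\omega$ is Cohen-Macaulay.

Conversely, suppose that $I$ is saturated and $Z$ is locally
Gorenstein, with $\Sym_2\omega$ Cohen-Macaulay if $n=3$. Then each
$\cI_p$ is syzygetic by Theorem \ref{local}, and $H^0_\m(H_1)=0$ by
Proposition \ref{satprop}. Hence $K=V$ by Lemma \ref{split}.
\end{proof}

\section{The Local Case}\label{seclocal}

This section proves Theorem \ref{local}. Replacing $J\subseteq Q$ by
$\langle J,z\rangle\subseteq Q[[z]]$ leaves $Q/J$ and the Koszul
homology unchanged, and adds a free summand of rank one to $J/J^2$. It
therefore preserves $\kappa$ and $\epsilon$, and we may assume that
$Q=k[[x,y,z]]$.

One implication goes back to Herzog \cite{h}. We include a proof which
works in all characteristics.

\begin{lemma}\label{gor}
If $Q/J$ is Gorenstein, then $J$ is syzygetic.
\end{lemma}

\begin{proof}
By \cite{be2}, $J$ is the cokernel of an alternating map
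$\xi\colon G^*\to G$, where $G$ is free. Let $\eta\in G^*\otimes G$
correspond to the identity. Consider the complex of free modules
\[
0\longrightarrow\wedge^2G^*\longrightarrow(G^*\otimes G)/Q\eta
\longrightarrow\Sym_2G
\]
with maps $\alpha\wedge\beta\mapsto\alpha\otimes\xi\beta-\beta\otimes\xi\alpha$
and $\alpha\otimes g\mapsto(\xi\alpha)g$. Its cokernel is $\Sym_2J$.
At a nonmaximal prime we can write $G=G'\oplus Qe$, where
$\xi(e^*)=0$ and $\xi\colon G'^*\to G'$ is an isomorphism. There the
complex is the direct sum of
$0\to\wedge^2G'\to G'\otimes G'\to\Sym_2G'$, the isomorphism
$e^*\wedge G'^*\to e^*\otimes G'$, and the injection
$G'^*\otimes e\to G'e\oplus Qe^2$. So the complex is acyclic on the
punctured spectrum, and hence acyclic by \cite{be1}. Thus $\Sym_2J$ has
positive depth, and its finite length submodule $\delta(J)$ is zero.
\end{proof}

For the rest, the idea is to view $z$ as a parameter. The ideal $J$
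will correspond to an arc in a normal variety built from pairs of
commuting matrices. A dimension count shows that only complete
intersections occur in codimension one on this variety, and normality
turns this into inequalities along every arc.

A pair of commuting $d\times d$ matrices $x,y$ makes $k^d$ into a
$k[x,y]$-module $M$. The transposed pair gives the dual module $M^*$.
We write $\mu$ for the minimal number of generators. The dimensions of
the variety of nilpotent pairs and of the punctual Hilbert scheme are
well known \cite{ba,br,p}; we need the following refinement.

\begin{lemma}\label{count}
\begin{enumerate}
\item For $j\ge1$, the commuting nilpotent pairs with $\mu(M)\ge j$
form a set of dimension at most $d^2-\binom{j+1}2$.
\item For $j\ge2$, those with $\mu(M)\ge j$ and $\mu(M^*)\ge2$ form a
set of dimension at most $d^2-\binom{j+1}2-1$.
\item The $\langle x,y\rangle$-primary ideals of colength $d$ in
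$k[x,y]$ form a set of dimension at most $d-1$. Those contained in
$\langle x,y\rangle^2$ form a set of dimension at most $d-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nilpotent $x$ with $b$ Jordan blocks and centralizer
$\mathfrak z$. Each $y\in\mathfrak z$ induces an endomorphism $\bar y$
of the $b$-dimensional space $M/xM$. The map $y\mapsto\bar y$ sends
$\mathfrak z$ onto the stabilizer $\mathfrak p\subseteq\mathfrak{gl}_b$
of the flag formed by the images of the $\ker x^i$. The matrix $y$ is
nilpotent exactly when $\bar y$ is, and then $\mu(M)$ is the corank of
$\bar y$.

Let $\nu$ be a partition of $b$, and put $N=\sum(i-1)\nu_i$. The
nilpotent matrices of Jordan type $\nu$ form an orbit of dimension
$b^2-b-2N$, and the complete flags stable under one of them form a
variety of dimension $N$ \cite{sp}. Every stable partial flag can be
refined to a stable complete flag. So the pairs consisting of a matrix
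of type $\nu$ and a stable flag of our given shape have dimension at
most $b^2-b-N$. The flags of this shape form a homogeneous space of
dimension $b^2-\dim\mathfrak p$. Hence the matrices of type $\nu$ in
$\mathfrak p$ have dimension at most $\dim\mathfrak p-b-N$. Corank at
least $j$ implies $N\ge\binom j2$. Since the orbit of $x$ has dimension
$d^2-\dim\mathfrak z$, the pairs with $\mu(M)\ge j$ and first member in
this orbit have dimension at most
\begin{equation}\label{stratum}
d^2-b-\tbinom j2 .
\end{equation}
There are finitely many orbits and $b\ge j$, so (1) follows.

For (2), only the case $b=j$ remains. Here $y$ lies in the linear space
$\mathfrak z_0=\{\bar y=0\}$, whose codimension in $\mathfrak z$ is
$\dim\mathfrak p\ge\binom{j+1}2$. We are done unless equality holds,
that is, unless the Jordan blocks have distinct sizes. In that case
$\mathfrak z_0$ contains a $y$ which kills the largest block and embeds
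each other block in the next larger one. For this $y$ the socle of $M$
has dimension one. So $\mu(M^*)\ge2$ defines a proper closed subset of
$\mathfrak z_0$, which proves (2).

Finally, the ideals in (3) correspond to the $GL_d$-orbits of triples
$(x,y,v)$ in which $v$ generates $M$, and these orbits are free. If the
ideal lies in $\langle x,y\rangle^2$, then $b\ge2$. So (3) follows from
\eqref{stratum} with $j=1$.
\end{proof}

Let $\mathcal H$ be the Hilbert scheme of $d$ points in $\Aff^2$, and
let $\mathcal C$ be the variety of commuting pairs of $d\times d$
matrices. Let $U$ be the smooth variety of tuples $(g,p_1,\dots,p_d)$,
where $g\in GL_d$ and the $p_i\in\Aff^2$ are distinct. We map $U$ to
$\mathcal H\times\mathcal C$ using the subscheme $\{p_1,\dots,p_d\}$
and the conjugate by $g$ of the diagonal pair with joint eigenvalues
$p_i$. The fibers have dimension $d$. Let $X$ be the normalization of
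the closure of the image, and put
\[
Y=X\times\Aff^d,\qquad\dim Y=d^2+2d .
\]
A closed point of $Y$ gives a triple $(B,M,v)$, where $B$ is a quotient
of $k[x,y]$ of dimension $d$, $M=k^d$ is a $k[x,y]$-module, and
$v\in M$. Each triple comes from at most finitely many points. The
following two closed conditions hold on $U$, and hence on $Y$: the
action on $M$ factors through $B$, and each element of $k[x,y]$ has the
same characteristic polynomial on $B$ as on $M$. In particular,
$\dim_kB_p=\dim_kM_p$ for all $p\in\Aff^2$.

\begin{lemma}\label{codim}
\begin{enumerate}
\item The points of $Y$ at which some $M_p$ is not cyclic have
codimension at least $2$.
\item Let $m\ge2$. The points of $Y$ at which, for some $p$, the ring
$B_p$ has embedding dimension two, $\mu(M_p^*)\ge3$ and
$\mu((M/Bv)_p)\ge m$, have codimension at least $m+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B$ is supported at $s$ points, with lengths
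$e_1,\dots,e_s$. To give a triple, we choose the points, a
decomposition of $k^d$ into subspaces of dimensions $e_i$, the local
rings of $B$, a nilpotent pair on each subspace, and $v$. By Lemma
\ref{count}, the number of parameters is at most
\[
2s+\Big(d^2-\sum e_i^2\Big)+\sum(e_i-1)+\sum(e_i^2-1)+d=\dim Y .
\]
If some $M_p$ is not cyclic, Lemma \ref{count}(1) lowers this bound by
$2$. This proves (1).

In (2), the condition on $B_p$ lowers the bound by $1$. If
$\mu(M_p)\ge m+1$, Lemma \ref{count}(2) lowers it by a further
$\binom{m+2}2\ge m+4$. Otherwise $\mu(M_p)=m$ and the component of $v$
at $p$ lies in $\m_pM_p$, which imposes $m$ conditions on $v$. In this
case Lemma \ref{count}(1), applied to $M_p^*$ with $j=3$, lowers the
bound by $5$ more.
\end{proof}

We now construct a family of ideals. By Nakayama's lemma, a point of
$Y$ at which $B$ is Gorenstein has an affine neighborhood $\Spec T$
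over which the universal algebra $\cB$ is free and
$\cB^*=\Hom_T(\cB,T)$ is isomorphic to $\cB$ as a $\cB$-module. Let
$\cM=T^d$ be the universal module. Define $\phi\colon\cB\to\cM$ by
$\phi(b)=bv$, and let $\Delta=\det\phi$, a nonzero element of $T$. Put
\[
\cW=\coker\phi,\qquad
\cA=\coker(\phi^*\colon\cM^*\to\cB^*\cong\cB)=T[x,y]/\cJ .
\]
Each of $\cA$ and $\cW$ is $\Ext^1_T(-,T)$ of the other, so both have
annihilator $\cJ$ in $T[x,y]$. For any map from $T$ to a discrete
valuation ring $D$, the ring $\cB\otimes_TD$ is Gorenstein of
codimension two in $D[x,y]$. Hence it is locally defined by two
equations.

From now on $D=k[[z]]$. An \emph{arc} is a $k$-algebra map
$\gamma\colon T\to D$ with $\gamma(\Delta)\ne0$, and its \emph{center}
is the point $\gamma^{-1}(zD)$. Every closed point of $\Spec T$ is the
center of an arc, as one sees by normalizing a curve through it not
contained in ${\bf V}(\Delta)$. For an arc $\gamma$, the ideal
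$J_\gamma=\cJ D[x,y]$ has colength $\ord\gamma(\Delta)$, and
\[
\cW\otimes_TD=\Ext^1_D(D[x,y]/J_\gamma,\,D)
\]
is the canonical module of $D[x,y]/J_\gamma$. We define
$\kappa(J_\gamma)$ and $\epsilon(J_\gamma)$ by summing over the maximal
ideals containing $J_\gamma$. The completion of $D[x,y]$ at each of
these is isomorphic to $Q$.

\begin{lemma}\label{arc}
For every proper ideal $J\subseteq Q$ of finite colength, there are
$d$, $T$ and an arc $\gamma$ such that $J_\gamma=J\cap D[x,y]$.
\end{lemma}

\begin{proof}
Choose $e$ with $\langle x,y,z\rangle^e\subseteq J$ and distinct
$a_1,\dots,a_e\in k$. The ring
\[
B=D[x,y]\Big/\Big\langle\prod(x-a_iz),\ \prod(y-a_iz)\Big\rangle
\]
is a complete intersection, free of rank $d=e^2$ over $D$, and it maps
onto $Q/J$. Let $J_B$ be the kernel, and put $M=\Hom_D(J_B,D)$. Let
$v\in M$ be the restriction of a generator of the $B$-module
$\Hom_D(B,D)$. After choosing a basis of $M$, we obtain a $D$-point of
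$\mathcal H\times\mathcal C\times\Aff^d$.

Over $L=k((z))$ we have $M\otimes L\cong B\otimes L\cong L^d$. So the
corresponding $L$-point lifts to $U\times\Aff^d$, and hence to $Y$,
because $U$ is normal. Since $Y$ is finite over
$\mathcal H\times\mathcal C\times\Aff^d$, the $D$-point lifts to $Y$ as
well. The ring $B/zB$ is Gorenstein, so this point factors through some
$\Spec T$ as above. Along it, $\phi^*$ is the inclusion
$J_B\subseteq B$, up to a unit of $B$.
\end{proof}

\begin{lemma}\label{fitting}
There are ideals $\mathfrak a_1,\mathfrak a_2\subseteq T$ such that for
every arc $\gamma$,
\[
\kappa(J_\gamma)=\ord\gamma(\mathfrak a_1),\qquad
\epsilon(J_\gamma)=\ord\gamma(\mathfrak a_2).
\]
\end{lemma}

\begin{proof}
Write $\cJ=\langle g_1,\dots,g_r\rangle$ with $r\ge3$, and put
\[
\cE_1=H_1(g;T[x,y]),\qquad\cE_2=\cJ/\cJ^2 .
\]
These are finitely generated over $\cA$, hence over $T$.

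We first check that they commute with base change along an arc. Since
$\cA$ has projective dimension at most one over $T$, the ideal $\cJ$ is
flat over $T$. Since $\gamma(\Delta)\ne0$, we have
$\Tor_1^T(\cA,D)=0$, and so $\cJ\otimes_TD=J_\gamma$. This handles
$\cE_2=\cJ\otimes_{T[x,y]}\cA$. For $\cE_1$, let $G=T[x,y]^r$. By
flatness of $\cJ$, the sequence
\[
0\longrightarrow\cE_1\longrightarrow\coker(\wedge^2G\to G)
\longrightarrow\cJ\longrightarrow0
\]
stays exact after tensoring with $D$. Thus
$\cE_1\otimes_TD=H_1(g;D[x,y])$.

Now let $\mathfrak q$ be a height one prime of $T$. The image in
$\Spec T$ of the support of $\wedge^2_{\cB}\cM$ is closed, and it has
codimension at least two by Lemma \ref{codim}(1). Hence
$\cM_{\mathfrak q}$ is cyclic over the semilocal ring
$\cB_{\mathfrak q}$. Comparing ranks gives
$\cM_{\mathfrak q}\cong\cB_{\mathfrak q}$, and so
$\cM^*_{\mathfrak q}\cong\cB_{\mathfrak q}$. Thus $\cA_{\mathfrak q}$
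is a quotient of $\cB_{\mathfrak q}$ by one element. It follows that
$\cJ T_{\mathfrak q}[x,y]$ is locally generated by a regular sequence
of length three. Consequently $(\cE_1)_{\mathfrak q}$ and
$(\cE_2)_{\mathfrak q}$ are locally free over $\cA_{\mathfrak q}$ of
ranks $r-3$ and $3$. Their lengths over $T_{\mathfrak q}$ are
$(r-3)\ord_{\mathfrak q}\Delta$ and $3\ord_{\mathfrak q}\Delta$.

Over a discrete valuation ring, the length of a module is the order of
its zeroth Fitting ideal. Since $T$ is normal, we conclude that
\[
\Fitt_T(\cE_1)=\Delta^{r-3}\mathfrak a_1,\qquad
\Fitt_T(\cE_2)=\Delta^3\mathfrak a_2
\]
for some ideals $\mathfrak a_1,\mathfrak a_2\subseteq T$. Fitting ideals
commute with base change, so the lemma follows on applying $\gamma$.
\end{proof}

To treat the case of equality, we bound the codimension of the locus
where $\cW$ is not cyclic. We use the New Intersection Theorem
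\cite[\S9.4]{bh}: if a complex $0\to G_s\to\dots\to G_0\to0$ of finite
free modules over a Noetherian local ring containing a field has
nonzero homology of finite length, then the ring has dimension at most
$s$.

\begin{lemma}\label{height}
Let $\mathfrak P\subseteq T[x,y]$ be minimal among the primes at which
$\cW$ is not cyclic, and let $m=\mu(\cW_{\mathfrak P})$. Then
$\hgt\mathfrak P\le m+6$.
\end{lemma}

\begin{proof}
A $T[x,y]$-module which is finite and free over $T$ has a Koszul
resolution of length two. Hence $\cA$ and $\cW$ have projective
dimension at most three over $T[x,y]$. By the New Intersection Theorem,
the minimal primes of $\cJ$ have height at most three.

Localize at $\mathfrak P$, and call the resulting ring $\Lambda$. On
its punctured spectrum, $\cW$ is locally cyclic with annihilator $\cJ$,
so it is locally isomorphic to $\cA$. Let $w_1,\dots,w_m$ generate
$\cW$. Let $j\le m$ be the least integer such that $w_1,\dots,w_j$
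generate $\cW$ on the punctured spectrum. If $j=0$, then $\mathfrak P$
is minimal over $\cJ$ and we are done.

Otherwise, the support of $\cW/\langle w_1,\dots,w_{j-1}\rangle$ has a
minimal prime $\mathfrak Q\ne\mathfrak P$. Since
$\cW_{\mathfrak Q}\cong\cA_{\mathfrak Q}$, Krull's theorem gives
$\dim\cA_{\mathfrak Q}\le j-1$. As $T[x,y]$ is an affine domain, it
follows that $\hgt\mathfrak Q\le j+2$.

Lift the map $\cA\to\cW$ given by $w_j$ to free resolutions of length
three, and let $G_\bullet$ be the mapping cone, which has length four.
At every nonmaximal prime containing $\mathfrak Q$, the element $w_j$
generates the cyclic module $\cW$, so $G_\bullet$ is split exact there.
On the other hand, $H_0(G_\bullet)\ne0$ because $m\ge2$. Thus
$G_\bullet\otimes\Lambda/\mathfrak Q$ has nonzero homology of finite
length, and $\dim\Lambda/\mathfrak Q\le4$. Therefore
$\hgt\mathfrak P\le j+6\le m+6$.
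\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemmas \ref{arc} and \ref{fitting} show that $\kappa(J)\ge0$ and
$\epsilon(J)\ge0$. By \eqref{sum}, a syzygetic ideal then has
$\epsilon(J)=0$. In view of Lemma \ref{gor}, it remains to prove that
$\epsilon(J)=0$ implies that $Q/J$ is Gorenstein.

Suppose not, and realize $J$ by an arc as in Lemma \ref{arc}. Some
element of $\mathfrak a_2$ is a unit at the center of this arc. After
inverting it, we have $\mathfrak a_2=T$. Hence $\epsilon(J_\gamma)=0$
for \emph{every} arc $\gamma$. Since the local contributions are
nonnegative, each of them is zero.

The canonical module of $Q/J$ is not cyclic, so there are $\mathfrak P$
and $m\ge2$ as in Lemma \ref{height}. Take a closed point of
${\bf V}(\mathfrak P)$. It consists of a point of $\Spec T$, with
triple $(B,M,v)$, and a point $p\in\Aff^2$. By semicontinuity,
$\mu((M/Bv)_p)\ge m$. Choose an arc $\gamma$ centered at this point of
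$\Spec T$, and let $J'$ be the completion of $J_\gamma$ at the maximal
ideal given by $z=0$ and $p$. Then $\epsilon(J')=0$. The canonical
module of the quotient by $J'$ needs at least $m$ generators, so $J'$
is not a complete intersection. This has two consequences.

First, $B_p$ has embedding dimension two. If not, $J'$ would contain an
element of order one. It would then come from an ideal in two variables
with $\epsilon=0$, contradicting Theorem \ref{herzog}.

Second, $\mu(M_p^*)\ge3$. Indeed, $J'$ is generated by
$2+\mu(M_p^*)$ elements. If four elements sufficed, then Lemma
\ref{few} would give $\kappa(J')=0$. By \eqref{sum}, $J'$ would be
syzygetic, and hence a complete intersection by Lemma \ref{few} again.

Since ${\bf V}(\mathfrak P)$ is finite over $\Spec T$, Lemma
\ref{codim}(2) now gives $\dim{\bf V}(\mathfrak P)\le\dim Y-m-5$. But
$\dim T[x,y]=\dim Y+2$, so $\hgt\mathfrak P\ge m+7$. This contradicts
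Lemma \ref{height}.
\end{proof}

\section{The Saturated Case}\label{secsat}

Here we prove Proposition \ref{satprop}. For $n=3$ it is a version of a
criterion of Vasconcelos \cite{v}, and the complex below is one of
those studied by Weyman \cite{w}.

\begin{proof}[Proof of Proposition \ref{satprop}]
Let $C=\ker(\wedge^2F\to F)$. Both $S$ and $C$ are second syzygies, so
they are reflexive and have depth at least two. The sequences
$0\to K\to S\to H_1\to0$ and $0\to C\to\wedge^2F\to K\to0$ give
\begin{equation}\label{h2c}
H^0_\m(H_1)\cong H^1_\m(K)\cong H^2_\m(C).
\end{equation}
The natural map $\wedge^2S\to C$ is an isomorphism at primes not
containing $I$, where the Koszul complex is split exact.

If $n=2$, then $S$ is free. So $\wedge^2S\to C$ is a map of reflexive
modules which is an isomorphism in codimension one. Hence $C$ is free,
and \eqref{h2c} vanishes.

Let $n=3$. Then $S$ has a free resolution $0\to F_3\to F_2\to S\to0$,
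and up to a shift, $\omega=\coker(F_2^*\to F_3^*)$. Consider the
complex
\[
0\longrightarrow(\Sym_2F_3^*)^*\longrightarrow F_3\otimes F_2
\longrightarrow\wedge^2F_2\longrightarrow\wedge^2S\longrightarrow0 .
\]
It is exact wherever $S$ is locally free, in particular in codimension
at most two, and so it is exact by \cite{be1}. Dualizing gives
$\Ext^2_R(\wedge^2S,R)\cong\Sym_2\omega$. Moreover, the associated
primes of $\wedge^2S$ have height at most two, and $\wedge^2S$ is free
at such primes. It is therefore torsion free, and we have an exact
sequence
\[
0\longrightarrow\wedge^2S\longrightarrow C\longrightarrow N
\longrightarrow0
\]
with $N$ supported on ${\bf V}(I)$. Since $H^1_\m(C)=H^2_\m(N)=0$, we
obtain
\[
0\longrightarrow H^1_\m(N)\longrightarrow H^2_\m(\wedge^2S)
\longrightarrow H^2_\m(C)\longrightarrow0 .
\]
By \eqref{h2c} and local duality, the graded $k$-dual of this sequence
is, up to shifts,
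\[
0\longrightarrow H^0_\m(H_1)^\vee\longrightarrow\Sym_2\omega
\longrightarrow H^1_\m(N)^\vee\longrightarrow0 .
\]
As $N/tN$ has finite length, $t$ is surjective on $H^1_\m(N)$, and so
injective on its dual. Hence
$H^0_\m(\Sym_2\omega)\cong H^0_\m(H_1)^\vee$. The module
$\Sym_2\omega$ has dimension one, so the proposition follows.
\end{proof}

The condition in Theorem \ref{main}(2b) can be tested by counting. If
$Z$ is locally Gorenstein, then $\Sym_2\omega$ has rank $\deg Z$ over
$k[t]$. It is therefore Cohen-Macaulay exactly when
\[
\dim_k\Sym_2(\omega/t\omega)=\deg Z .
\]
For four general points of $\PP^3$, the module $\omega$ has three
minimal generators. The left side is then at least $6$, while
$\deg Z=4$, so $K\ne V$ in Example \ref{ex1}(2). If $R/I$ is
Gorenstein, then $\Sym_2\omega$ is a shift of $R/I$ and $K=V$. This
covers Example \ref{ex1}(3). Finally, Theorem \ref{main}(1) explains
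Example \ref{ex1}(1): the ideal there contains no conic, so it is not
saturated.

\section{Final Remarks}\label{secfinal}

The inequality $\kappa\ge0$ fails in four variables, and the conclusion
of Theorem \ref{main} fails with it. The Artinian algebra in the next
proof has Hilbert function $(1,4,3)$. It is one of the nonsmoothable
algebras of Iarrobino and Emsalem \cite{ie}, and it appears in this
form in \cite{cevv}.

\begin{proof}[Proof of Theorem \ref{sharp}]
First let $n=4$ and $R=k[x,y,z,w,t]$. Put $q=xz+yw$ and
\[
I=\langle x^2-xt,\ xy,\ y^2-yt,\ z^2-zt,\ zw,\ w^2-wt,\ q\rangle .
\]
The first six quadrics define nine reduced points, at which $t=1$ and
each of $(x,y)$ and $(z,w)$ is $(0,0)$, $(1,0)$ or $(0,1)$. The quadric
$q$ vanishes at exactly seven of them. Thus $Z$ is reduced of degree
$7$. On the other hand,
\[
\bar I=\langle x,y\rangle^2+\langle z,w\rangle^2+\langle q\rangle
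\]
has colength $8$. Hence $\tau_0=1$, and $I$ is not saturated.

We next compute $\kappa(\bar I)$. The Koszul homology of $x^2,xy,y^2$
over $k[x,y]$ consists of $A_1=k[x,y]/\langle x,y\rangle^2$ in
homological degree zero and its $k$-dual $A_1^*$ in homological degree
one. Define $A_2$ in the same way using $z,w$. By the K\"unneth
formula, the six monomials have Koszul homology
\[
H_0'=A_1\otimes A_2,\qquad
H_1'=(A_1^*\otimes A_2)\oplus(A_1\otimes A_2^*),
\]
of dimensions $9$ and $18$. Multiplication by $q$ has rank one on
$H_0'$. On $A_1^*\otimes A_2$, with the dual basis $1^*,x^*,y^*$ of
$A_1^*$, it sends
\[
x^*\otimes1\mapsto1^*\otimes z,\qquad y^*\otimes1\mapsto1^*\otimes w
\]
and kills the other basis vectors. By symmetry, it has rank four on
$H_1'$. The exact sequence
\[
0\longrightarrow H_1'/qH_1'\longrightarrow H_1(f;R/tR)\longrightarrow
(0:_{H_0'}q)\longrightarrow0
\]
shows that the middle term has length $14+8=22$. Thus
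$\kappa(\bar I)=22-3\cdot8=-2$, and Lemma \ref{formula} gives
$\tau_1=2\cdot1-2-0=0$. By Lemma \ref{split}, $K=V$.

To increase $n$ by one, adjoin a variable $u$ and the quadric $u^2-ut$.
The base locus remains reduced and finite. Each $H_i$ is replaced by
$H_i\otimes_{k[t]}k[t,u]/\langle u^2-ut\rangle$, which as a
$k[t]$-module is a sum of two shifted copies of $H_i$. So we still have
$\tau_0>0$ and $\tau_1=0$. All of these quadrics are defined over the
prime field.
\end{proof}

For $n\ge4$ and $r\ge n+3$ we do not have a geometric classification.
What remains true, by Lemmas \ref{split} and \ref{formula}, is that
$K=V$ if and only if every $\cI_p$ is syzygetic and
\[
\sum_{p\in Z}\kappa(\cI_p)-\kappa(\bar I)=(r-n-1)\,\tau_0 .
\]
It would be interesting to know which nonsaturated ideals satisfy these
conditions, and in particular whether $r$ is bounded in terms of $n$
for such ideals.

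\begin{thebibliography}{99}

\bibitem{ba} V. Baranovsky, \emph{The variety of pairs of commuting
nilpotent matrices is irreducible}, Transform. Groups \textbf{6}
(2001), 3--8.

\bibitem{br} J. Brian\c{c}on, \emph{Description de
$\mathrm{Hilb}^n\mathbb{C}\{x,y\}$}, Invent. Math. \textbf{41} (1977),
45--89.

\bibitem{bh} W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings},
Cambridge University Press, 1993.

\bibitem{be1} D. Buchsbaum and D. Eisenbud, \emph{What makes a complex
exact?}, J. Algebra \textbf{25} (1973), 259--268.

\bibitem{be2} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures
for finite free resolutions, and some structure theorems for ideals of
codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{bj} L. Bus\'e and J.-P. Jouanolou, \emph{On the closed image
of a rational map and the implicitization problem}, J. Algebra
\textbf{265} (2003), 312--357.

\bibitem{cevv} D. Cartwright, D. Erman, M. Velasco and B. Viray,
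\emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3}
(2009), 763--795.

\bibitem{c} D. Cox, \emph{Equations of parametric surfaces via
syzygies}, arXiv:math/0010107.

\bibitem{cs} D. Cox and H. Schenck, \emph{Local complete intersections
in $\PP^2$ and Koszul syzygies}, Proc. Amer. Math. Soc. \textbf{131}
(2003), 2007--2014.

\bibitem{e} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, 1995.

\bibitem{h} J. Herzog, \emph{Ein Cohen-Macaulay-Kriterium mit
Anwendungen auf den Konormalenmodul und den Differentialmodul}, Math.
Z. \textbf{163} (1978), 149--162.

\bibitem{hw} J. W. Hoffman and H. H. Wang, \emph{Curvilinear base
points, local complete intersection and Koszul syzygies in biprojective
spaces}, arXiv:math/0304118.

\bibitem{ie} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional
generic singularities; finite algebras having small tangent space},
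Compositio Math. \textbf{36} (1978), 145--188.

\bibitem{ku} E. Kunz, \emph{Almost complete intersections are not
Gorenstein rings}, J. Algebra \textbf{28} (1974), 111--115.

\bibitem{p} A. Premet, \emph{Nilpotent commuting varieties of reductive
Lie algebras}, Invent. Math. \textbf{154} (2003), 653--683.

\bibitem{sv} A. Simis and W. Vasconcelos, \emph{The syzygies of the
conormal module}, Amer. J. Math. \textbf{103} (1981), 203--224.

\bibitem{sp} N. Spaltenstein, \emph{The fixed point set of a unipotent
transformation on the flag manifold}, Indag. Math. \textbf{38} (1976),
452--456.

\bibitem{v} W. Vasconcelos, \emph{Koszul homology and the structure of
low codimension Cohen-Macaulay ideals}, Trans. Amer. Math. Soc.
\textbf{301} (1987), 591--613.

\bibitem{w} J. Weyman, \emph{Resolutions of the exterior and symmetric
powers of a module}, J. Algebra \textbf{58} (1979), 333--341.

\end{thebibliography}

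\end{document}
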